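# Type Inference for the Functional Machine Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Functional Machine Calculus (FMC) is a λ-calculus with several argument stacks and sequencing, in which store, input/output and probabilistic choice are stack operations. Its quantitative types characterize termination, so no algorithm can infer them. Its simple types guarantee termination and contain neither quantifiers nor intersections. This paper determines whether those can be inferred.

The answer has two parts. Simple typeability is decidable in polynomial space, and is at least as hard as solving word equations. Simple typeability *up to η-expansion*, which coincides with typeability under the natural subtyping relation, is undecidable. This holds already for closed terms, one stack, no base types, and types of depth four. In the λ-calculus the two problems coincide and are solved by first-order unification. The undecidability proof expresses inequalities between words as typing problems, and defines multiplication from these by means of Frobenius numbers.

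## 1 Introduction

The Functional Machine Calculus [2, 6] reads a term as a program for a stack machine: application pushes, abstraction pops, and further stacks carry the effects. A type $U\Rightarrow V$ describes what a term takes from the stacks and what it leaves there. Heijltjes [7] replaces the entries of $U$ and $V$ by multisets, and proves that the resulting quantitative systems characterize machine termination and strong normalization. Typeability in those systems is therefore undecidable. If types are to be inferred automatically, the natural candidate is the simple system from which they were derived.

Simple FMC types have one feature that those of the λ-calculus lack. A term of type $U\Rightarrow V$ ignores whatever lies beneath its inputs, so it also has the type $SU\Rightarrow SV$ for every *frame* $S$. Each occurrence of a variable may use a different frame. When the variable is λ-bound, the lengths of both $S$ and $U$ are unknown, and first-order unification no longer applies. Even $\lambda x.\,x\,x$ is typeable.

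A frame can be added only at the outermost arrow of a type. To add one further inside, for instance to a procedure that is passed as an argument, the term has to be η-expanded. There are thus two inference problems: whether a term is typeable as written, and whether it becomes typeable after such expansions. I know of no earlier solution to either for the FMC.

This paper solves both. The first main result, Theorem 14, is that simple typeability is in PSPACE and that satisfiability of word equations reduces to it. The second, Theorem 18, is that typeability up to η-expansion is $\Sigma^0_1$-complete. By Theorem 7 this is the inference problem of a monomorphic system with finite types and a decidable subtyping relation. That system is therefore as hard for inference as the full quantitative systems.

Both lower bounds come from a single construction, Proposition 13, which turns constraints on words into a closed term. The simple system reads the constraints as equations, and the subtyped system reads them as letterwise inequalities. An inequality can propagate a mark along a word in one direction. This lets it state that a number is *not* a sum of multiples of two others, which suffices to define multiplication.

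The upper bound applies known methods: the combination technique of Baader and Schulz [1] and Plandowski's algorithm [14]. The new ingredients are the encoding of constraints in Section 5 and of arithmetic in Section 6. Routine proofs are in the Appendix.

## 2 The Functional Machine Calculus

We use the syntax of [7], with a set of *locations* $a,b,\dots$ naming the stacks.

**Definition 1 (Terms).**
$$M,N,P\ ::=\ x\ \mid\ a\langle x\rangle.M\ \mid\ [N]a.M\ \mid\ \star\ \mid\ M;N$$

The machine acts on a *memory*, which has one stack of terms for each location. The term $[N]a.M$ pushes $N$ on stack $a$ and continues with $M$. The term $a\langle x\rangle.M$ pops a term from $a$ and substitutes it for $x$ in $M$. The term $\star$ succeeds at once, and $M;N$ runs $M$ and then $N$. The default location is omitted from the notation.

**Definition 2 (Types).** A *type* $\sigma,\tau$ is an expression $U\Rightarrow V$. A *memory type* $S,T,U,V$ assigns to each location a finite word of types, empty for all but finitely many locations.

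The top of a stack is written on the right, on *both* sides of an arrow; this differs from [7], where inputs are reversed. Concatenation $UV$ and length $|U|$ are taken per location. The empty memory type is $\varepsilon$, and $a(\sigma)$ has the single letter $\sigma$ at location $a$.

We write $o$ for $\varepsilon\Rightarrow\varepsilon$. The *depth* of $o$ is $0$, and that of any other type is one more than the greatest depth of its letters. The *balance* of $U\Rightarrow V$ is $|V|-|U|$. Atomic types would not affect typeability, since they can be replaced by $o$.

A relation $\sqsubseteq$ on types extends letter by letter to memory types of equal length. It then induces a relation $\preceq$ on types:

$$(U\Rightarrow V)\ \preceq\ (SU'\Rightarrow TV')\qquad\text{when}\qquad U'\sqsubseteq U,\quad V\sqsubseteq V',\quad S\sqsubseteq T. \tag{1}$$

**Definition 3 (The two systems).** The typing rules are as follows.

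$$\frac{}{\Gamma,x:\tau\vdash x:\tau}\qquad
\frac{\Gamma,x:\sigma\vdash M:U\Rightarrow V}{\Gamma\vdash a\langle x\rangle.M:U\,a(\sigma)\Rightarrow V}\qquad
\frac{\Gamma\vdash N:\sigma\quad\ \Gamma\vdash M:U\,a(\sigma)\Rightarrow V}{\Gamma\vdash [N]a.M:U\Rightarrow V}$$

$$\frac{}{\Gamma\vdash\star:U\Rightarrow U}\qquad
\frac{\Gamma\vdash M:U\Rightarrow V\quad\ \Gamma\vdash N:V\Rightarrow W}{\Gamma\vdash M;N:U\Rightarrow W}\qquad
\frac{\Gamma\vdash M:\tau\quad\ \tau\preceq\tau'}{\Gamma\vdash M:\tau'}$$

- In the *simple* system $\vdash_=$, the relation $\sqsubseteq$ is equality. The last rule, *subsumption*, then just adds a frame.
- In the *subtyped* system $\vdash_\le$, the relation $\sqsubseteq$ is $\preceq$ itself, so that (1) is a definition by recursion on depth. This relation is written $\le$.

A term is *typeable* if it has some type in some context. Statements made with $\vdash$, $\sqsubseteq$ and $\preceq$ apply to both systems.

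For example, $\lambda x.\,x\,x$ is the term $\langle x\rangle.[x].x$. It has the simple type $o\Rightarrow o$: give $x$ the type $o$, and frame its last occurrence to $o\Rightarrow o$.

**Lemma 4 (Order).** *The relations $\sqsubseteq$ and $\preceq$ are partial orders, and the first is contained in the second. Types related by $\preceq$ have the same balance.*

**Lemma 5 (Inversion).**

1. *$\Gamma\vdash x:\tau$ iff $\Gamma(x)\preceq\tau$.*
2. *$\Gamma\vdash\star:U\Rightarrow V$ iff $U\sqsubseteq V$.*
3. *$\Gamma\vdash M;N:U\Rightarrow W$ iff $\Gamma\vdash M:U\Rightarrow V$ and $\Gamma\vdash N:V\Rightarrow W$ for some $V$.*
4. *$\Gamma\vdash [N]a.M:U\Rightarrow V$ iff $\Gamma\vdash N:\sigma$ and $\Gamma\vdash M:U\,a(\sigma)\Rightarrow V$ for some $\sigma$.*
5. *$\Gamma\vdash a\langle x\rangle.M:U\Rightarrow V$ iff $U=U_0\,a(\sigma)$ and $\Gamma,x:\sigma\vdash M:U_0\Rightarrow V$ for some $U_0,\sigma$.*

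In particular, the simple system needs frames only at variables, which is where [6] places them.

Two facts will be used without comment. Variables that are not free in a term may be added to or removed from its context. And deleting an unused location throughout all types preserves derivations, so types may be restricted to the locations occurring in the term.

## 3 Subtyping and η-Expansion

The subtyped system gives the same guarantee as the simple one, by the same argument [6].

**Proposition 6 (Termination).** *If $\vdash_\le M:\varepsilon\Rightarrow V$ for a closed term $M$, then $M$ runs successfully from the empty memory.*

By [7], such a term consequently has a weak quantitative type. We now show that subtyping adds exactly η-expansion to the simple system, as Mitchell's containment does for System F [13]. Let $\to_\eta$ be the closure under all contexts of
$$a\langle x\rangle.[x]a.M\ \to_\eta\ M\quad(x\text{ not free in }M),\qquad\qquad M;\star\ \to_\eta\ M.$$
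Call $M'$ an *η-expansion* of $M$ if $M'\to_\eta^*M$.

**Theorem 7 (Subtyping is typing up to η).** *$\Gamma\vdash_\le M:\tau$ if and only if $\Gamma\vdash_= M':\tau$ for some η-expansion $M'$ of $M$.*

*Proof.* From right to left, every simple derivation is a subtyped one, so it suffices that $\to_\eta$ preserves subtyped judgements. If $a\langle x\rangle.[x]a.M$ has type $U\,a(\sigma)\Rightarrow V$, inversion gives $M:U\,a(\sigma')\Rightarrow V$ with $\sigma\le\sigma'$. If $M;\star$ has type $U\Rightarrow W$, inversion gives $M:U\Rightarrow V$ with $V\le W$. In both cases subsumption gives $M$ the type of the redex.

From left to right, by induction on the derivation it suffices to prove the following claim:

> If $\Gamma\vdash_=M:\tau$ and $\tau\le\tau'$, then some η-expansion of $M$ has simple type $\tau'$ in $\Gamma$.

We use induction on the larger depth of $\tau$ and $\tau'$. Suppose
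$$X=a_1(\sigma_1)\cdots a_n(\sigma_n)\ \le\ Y=a_1(\tau_1)\cdots a_n(\tau_n)$$
are memory types whose letters have smaller depth. Take fresh variables $x_i$ and, by induction, η-expansions $N_i$ of $x_i$ with $x_i:\sigma_i\vdash_=N_i:\tau_i$. Put
$$J_{X,Y}(P)=a_n\langle x_n\rangle.\cdots a_1\langle x_1\rangle.[N_1]a_1.\cdots[N_n]a_n.P.$$
This is an η-expansion of $P$, and it has simple type $X\Rightarrow Z$ whenever $P$ has simple type $Y\Rightarrow Z$.

Now let $\tau\le\tau'$ be as in (1). Framing gives $M:SU\Rightarrow SV$, and the required expansion is
$$J_{SU',\,SU}(M)\ ;\ J_{SV,\,TV'}(\star).\qquad\blacksquare$$

## 4 Deciding Simple Typeability

Both directions of our analysis pass through the following constraint language.

**Definition 8 (Constraints).** An *expression* $e$ is a finite word of *unknowns* $X,Y,K,\dots$, which range over finite words of types. A *constraint system* is a finite set of

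- *comparisons* $e\sqsubseteq e'$, and
- *definitions* $K=(E\Rightarrow E')$, where $E$ and $E'$ give one expression for each of finitely many locations.

A *solution* $\theta$ assigns a word of types to each unknown so that every comparison holds and, for every definition, $\theta K$ is the one-letter word $\theta E\Rightarrow\theta E'$.

By antisymmetry, an equation $e=e'$ can be written as two comparisons. With one location, a definition has the form $K=(e\Rightarrow e')$.

**Lemma 9 (From terms to constraints).** *From a term $M$ one can compute in polynomial time a constraint system that is solvable, with $\sqsubseteq$ read as equality, if and only if $M$ is simply typeable.*

*Proof.* Rename bound variables apart. For each variable $x$, take families of unknowns $I_x,O_x$ indexed by the locations of $M$, and a definition $K_x=(I_x\Rightarrow O_x)$. Do the same for each subterm occurrence $P$. Then add the following equations at every location, where $S_P$ is a fresh family.

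| $P$ | Equations |
|---|---|
| $x$ | $I_P=S_PI_x,\quad O_P=S_PO_x$ |
| $\star$ | $I_P=O_P$ |
| $Q;R$ | $I_P=I_Q,\quad O_Q=I_R,\quad O_R=O_P$ |
| $[R]a.Q$ | $I_Q=I_P\,a(K_R),\quad O_P=O_Q$ |
| $a\langle x\rangle.Q$ | $I_P=I_Q\,a(K_x),\quad O_P=O_Q$ |

These are exactly the five clauses of Lemma 5. ∎

We use the following published result: *satisfiability of a finite system of word equations, with each unknown restricted to a regular language given by a finite automaton, is in PSPACE* [4, 14]. It remains to remove the nesting of words inside letters. This is an instance of the method of [1], given in full to obtain the space bound.

**Proposition 10 (Solving equality constraints).** *With $\sqsubseteq$ read as equality, solvability of constraint systems is in PSPACE.*

*Proof.* Guess a partition of the definitions into an ordered list of classes $D_1,\dots,D_m$. Form the following problem over the alphabet $\{c_1,\dots,c_m\}$.

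- Keep every comparison as an equation.
- For each definition $K=(E\Rightarrow E')$ in $D_i$, add $K=c_i$, and restrict every unknown in $E$ and $E'$ to $\{c_1,\dots,c_{i-1}\}^*$.
- For any two definitions in the same class, equate their corresponding expressions.

We show that the constraint system is solvable if and only if this problem is satisfiable for some guess.

Let $\theta$ be a solution. Let $\tau_1,\dots,\tau_m$ be the distinct values of the defined unknowns, in order of non-decreasing depth, and let $D_i$ contain the definitions with value $\tau_i$. Apply to $\theta$ the morphism on words that sends the letter $\tau_i$ to $c_i$ and erases all other letters. A morphism preserves equations. The restrictions hold because the letters of $\tau_i$ have smaller depth than $\tau_i$.

Conversely, let $\psi$ satisfy the problem. Define a morphism $g$ from letters to types by recursion on $i$:
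$$g(c_i)\ =\ g\psi E\Rightarrow g\psi E'\qquad\text{for a definition }K=(E\Rightarrow E')\text{ in }D_i.$$
The restrictions make the recursion well-founded, and the last group of equations makes the choice of definition irrelevant. Then $g\psi$ is a solution.

The guess and the resulting problem have polynomial size, so all guesses can be tried in polynomial space. ∎

## 5 From Constraints to Terms

This section gives the converse translation, for both systems at once. Only the default location is used.

The difficulty is that terms carry no annotations, and that subsumption may add a frame anywhere. We first build a term that forces the exact type $o$. With $y,h,z$ fresh, define

$$\begin{aligned}
\mathsf{all}(P_1,\dots,P_k)&=[P_1].\langle y\rangle.\cdots[P_k].\langle y\rangle.\star\\
\mathsf{join}(N_1,N_2,\,f.P)&=[\langle f\rangle.P].\langle h\rangle.\,\mathsf{all}([N_1].h,\ [N_2].h)\\
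\mathsf{test}(M)&=\mathsf{join}\big(M,\ \star,\ z.\,\mathsf{all}([\star].z,\ [[\star].\star].z)\big).
\end{aligned}$$

**Lemma 11 (Arguments).** *Suppose $\Gamma(h)=U\varphi\Rightarrow V$, where $\varphi$ is a single letter. Then $[N].h$ is typeable in $\Gamma$ if and only if $\Gamma\vdash N:\varphi$.*

*Proof.* If $[N].h:X\Rightarrow Y$, inversion gives $N:\sigma$ and $\Gamma(h)\preceq(X\sigma\Rightarrow Y)$. Comparing the last input letters in (1) gives $\sigma\sqsubseteq\varphi$, so $N:\varphi$. The converse is the rule for a push. ∎

**Lemma 12 (Tests).** *In any context $\Gamma$:*

1. *$\mathsf{all}(P_1,\dots,P_k)$ is typeable iff every $P_i$ is.*
2. *$\mathsf{join}(N_1,N_2,f.P)$ is typeable iff $N_1$ and $N_2$ have a common type $\varphi$ such that $P$ is typeable in $\Gamma,f:\varphi$.*
3. *$\mathsf{test}(M)$ is typeable iff $M$ has type $o$.*

*Each of these terms has type $o$ if it is typeable.*

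*Proof.* Item 1 is immediate by inversion, since each push is followed by a pop that discards it.

For item 2, inversion shows that the type of $h$ is a type of $\langle f\rangle.P$. It therefore has the form $U\varphi\Rightarrow V$ with $\Gamma,f:\varphi\vdash P:U\Rightarrow V$. By item 1 and Lemma 11, the body is typeable exactly when both $N_i$ have type $\varphi$. Conversely, this choice of type for $h$ gives the body, and hence the whole term, the type $o$.

For item 3, suppose the test is typeable, and let $\varphi$ be the type of $z$ given by item 2. It is a type of both $M$ and $\star$. Every type of $\star$ has balance $0$, and every type of $[\star].\star$ has balance $1$. If the input of $\varphi$ had a last letter, then by Lemma 11 that letter would be a type of both these terms, which is impossible. So $\varphi$ has empty input and balance $0$, and thus $\varphi=o$.

Conversely, if $M:o$, take $z:o$. Both uses of $z$ are then typeable by framing. ∎

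An unknown $X$ will be represented by three variables. The variable $g_X$ generates a block of stack items, $d_X$ discards a block, and $f_X$ passes a block through. Every use of $X$ goes through $f_X$, whose type fixes the value of $X$. Define

$$\begin{array}{lll}
\mathsf{put}(\varepsilon)=\star,&\mathsf{put}(X)=g_X;f_X,&\mathsf{put}(ee')=\mathsf{put}(e);\mathsf{put}(e'),\\
\mathsf{take}(\varepsilon)=\star,&\mathsf{take}(X)=f_X;d_X,&\mathsf{take}(ee')=\mathsf{take}(e');\mathsf{take}(e).
\end{array}$$

By inversion, the bracketing of a sequence does not affect its types.

For a constraint system $\mathcal C$ with unknowns $X_1,\dots,X_n$, let $P_1,\dots,P_k$ list the following terms:

- for each unknown $X$, the term $g_X;f_X;d_X$;
- for each comparison $e\sqsubseteq e'$, the term $\mathsf{put}(e);\mathsf{take}(e')$;
- for each definition $K=(e\Rightarrow e')$, the two terms
$$[\mathsf{take}(e);\mathsf{put}(e')].\mathsf{take}(K)\qquad\text{and}\qquad\mathsf{put}(K);\langle y\rangle.(\mathsf{put}(e);y;\mathsf{take}(e')).$$

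Writing $g_i$ for $g_{X_i}$, and likewise $f_i$ and $d_i$, put

$$\begin{aligned}
Q_0&=\mathsf{all}(\mathsf{test}(P_1),\dots,\mathsf{test}(P_k)),\\
Q_i&=\mathsf{join}(\star,\ (d_i;g_i),\ f_i.Q_{i-1}),\\
M_{\mathcal C}&=\langle g_1\rangle.\langle d_1\rangle.\cdots\langle g_n\rangle.\langle d_n\rangle.Q_n.
\end{aligned}$$

The term $M_{\mathcal C}$ is closed and is computable in polynomial time.

**Proposition 13 (From constraints to terms).** *In either system, $M_{\mathcal C}$ is typeable if and only if $\mathcal C$ is solvable. If a solution uses only letters of depth at most $1$, then $M_{\mathcal C}$ has a derivation whose types have depth at most $4$.*

*Proof.* By Lemma 12, $M_{\mathcal C}$ is typeable if and only if some context $\Gamma$ satisfies:

- **(a)** for each unknown $X$, both $\star$ and $d_X;g_X$ have type $\Gamma(f_X)$;
- **(b)** every $P_j$ has type $o$.

**From a solution to a typing.** Given a solution $\theta$, assign
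$$g_X:\varepsilon\Rightarrow\theta X,\qquad f_X:\theta X\Rightarrow\theta X,\qquad d_X:\theta X\Rightarrow\varepsilon.$$
Then (a) holds. Framing gives $\mathsf{put}(e):\varepsilon\Rightarrow\theta e$ and $\mathsf{take}(e):\theta e\Rightarrow\varepsilon$. Condition (b) follows, using $(\varepsilon\Rightarrow\theta e)\preceq(\varepsilon\Rightarrow\theta e')$ for a comparison and $y:\theta K$ for a definition.

If all letters have depth at most $1$, these types have depth at most $2$. The body of every $\mathsf{join}$ has type $o$, so its variable $h$ has a type $\varphi\Rightarrow\varepsilon$ of depth at most $3$. The abstraction over $h$ has a type of depth at most $4$, and no type in the derivation is deeper.

**From a typing to a solution.** Let $\Gamma$ satisfy (a) and (b).

*Step 1: lengths.* Fix an unknown $X$ and drop it from subscripts. Write $\Gamma(f)=C\Rightarrow C'$. Since $\star$ has this type, $C\sqsubseteq C'$.

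From $g;f;d:o$ we obtain words $Y,Z$ with
$$g:\varepsilon\Rightarrow Y,\qquad f:Y\Rightarrow Z,\qquad d:Z\Rightarrow\varepsilon.$$
A type with empty input or empty output contains no frame. Hence $\Gamma(g)=\varepsilon\Rightarrow G$ with $|G|=|Y|$, and $\Gamma(d)=D\Rightarrow\varepsilon$ with $|D|=|Z|$. The typing of $f$ gives $|Y|=|Z|\ge|C|$.

By (a), $d;g$ has a type with input $C$, and therefore so does $d$. Thus $|C|\ge|D|$, and we conclude that
$$|G|=|C|=|C'|=|D|.$$
Define $\theta X=C$.

*Step 2: expressions.* We claim that for all $e,U,V$,

$$\begin{aligned}
\mathsf{put}(e):U\Rightarrow V\quad&\text{implies}\quad U\,\theta e\sqsubseteq V,\\
\mathsf{take}(e):U\Rightarrow V\quad&\text{implies}\quad U\sqsubseteq V\,\theta e.
\end{aligned}\tag{2}$$

For $\mathsf{put}(X)$, let $g:U\Rightarrow W$ and $f:W\Rightarrow V$. By (1), $W=TG'$ with $U\sqsubseteq T$ and $|G'|=|G|=|C|$. So the input frame of $f$ is exactly $T$, and $TC'\sqsubseteq V$. Hence $UC\sqsubseteq TC'\sqsubseteq V$.

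For $\mathsf{take}(X)$, let $f:U\Rightarrow W$ and $d:W\Rightarrow V$. By (1), $W=TC''$ with $U\sqsubseteq TC$ and $|C''|=|C'|=|D|$. So the input frame of $d$ is exactly $T$, and $T\sqsubseteq V$. Hence $U\sqsubseteq VC$.

The empty expression is Lemma 5(2). Concatenations follow by Lemma 5(3) and transitivity.

*Step 3: comparisons.* If $\mathsf{put}(e);\mathsf{take}(e')$ has type $o$, with intermediate word $W$, then (2) gives $\theta e\sqsubseteq W\sqsubseteq\theta e'$.

*Step 4: definitions.* Consider $K=(e\Rightarrow e')$, and let $\rho=(\theta e\Rightarrow\theta e')$.

The first term for this definition gives a type $\sigma=(U\Rightarrow V)$ of $\mathsf{take}(e);\mathsf{put}(e')$ such that $\mathsf{take}(K):\sigma\Rightarrow\varepsilon$. By (2), $\theta K$ is a single letter $\kappa$ with $\sigma\sqsubseteq\kappa$. Again by (2), there is a word $W$ with $U\sqsubseteq W\,\theta e$ and $W\,\theta e'\sqsubseteq V$. Splitting $U$ and $V$ after $|W|$ letters gives $\rho\preceq\sigma$ by (1). So $\rho\preceq\kappa$.

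In the second term, (2) shows that $y$ is bound at a type $\sigma'$ with $\kappa\sqsubseteq\sigma'$, and that the body of the abstraction has type $o$. So $y$ is used at a type $Y\Rightarrow Z$ with $\theta e\sqsubseteq Y$ and $Z\sqsubseteq\theta e'$. Therefore
$$\kappa\ \preceq\ \sigma'\ \preceq\ (Y\Rightarrow Z)\ \preceq\ \rho.$$
By antisymmetry $\kappa=\rho$, and $\theta$ is a solution. ∎

**Theorem 14 (Simple typeability is decidable).** *Simple typeability in the FMC is in PSPACE. Satisfiability of word equations reduces to it in polynomial time, already for closed terms with one location. In particular, it is NP-hard.*

*Proof.* The upper bound is Lemma 9 with Proposition 10.

Given word equations over letters $c_1,\dots,c_m$, replace each $c_i$ by an unknown $K_i$, and add the definitions $K_1=(\varepsilon\Rightarrow\varepsilon)$ and $K_{i+1}=(\varepsilon\Rightarrow K_i)$. These denote distinct types. A solution of the equations gives a solution of the constraints, and the converse follows by erasing all other letters. Now apply Proposition 13.

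Word equations are NP-hard, since equations $XYZ=c_1$ express positive one-in-three satisfiability. ∎

## 6 From Arithmetic to Constraints

We now read $\sqsubseteq$ as $\le$. Let $\iota=(o\Rightarrow o)$. Then $o\le\iota$ by framing, while $\iota\not\le o$ because subtyping cannot shorten an input. Two definitions name these letters, so we may use them in expressions.

This already separates the systems: the comparison $o\sqsubseteq\iota$ yields a term that is typeable up to η, but not as written.

Represent a natural number $n$ by the word $o^n$. Call a relation $R\subseteq\mathbb N^k$ *definable* if there is a constraint system with $k$ distinguished unknowns such that:

- the values of these unknowns in solutions are exactly the tuples $(o^{n_1},\dots,o^{n_k})$ with $(n_1,\dots,n_k)\in R$;
- each such tuple extends to a solution using only the letters $o$ and $\iota$.

Definable relations are effectively closed under conjunction and existential quantification.

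Recall that a non-empty word $w$ is *primitive* if it is not a proper power, and that the words commuting with a primitive word are exactly its powers [11].

**Lemma 15 (Addition and divisibility).** *The set $\mathbb N$ and the relations $x=1$, $\ x+y=z$, and "$p\ge1$ and $p$ divides $z$" are definable.*

*Proof.* The equation $Xo=oX$ holds exactly when $X\in o^*$. From here on it is imposed on every unknown that represents a number. The next two relations are then $X=o$ and $XY=Z$.

For divisibility, with $P=o^p$ and $Z=o^z$, take
$$P=o\,P',\qquad Y\,\iota P'=\iota P'\,Y,\qquad Z\le Y.$$
The word $\iota P'=\iota\,o^{p-1}$ is primitive, since it contains exactly one $\iota$. So the second equation says that $Y$ is a power of this word of length $p$. For such a $Y$, the last constraint says $|Y|=z$. ∎

The existential theory of addition and divisibility is decidable [10], so more is needed. Write $\langle p,q\rangle$ for $\{ip+jq\mid i,j\in\mathbb N\}$. The next lemma defines *non*-membership in this set, which is a universal statement about $i$ and $j$.

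**Lemma 16 (Gaps).** *The relation $\ell\notin\langle p,q\rangle$ is definable.*

*Proof.* With $L=o^\ell$, $P=o^p$ and $Q=o^q$, take
$$\iota\,L\le Y,\qquad Y=Y'o,\qquad PY\le YT,\qquad QY\le YT'.$$

In a solution, the first two constraints give $Y=y_0\cdots y_\ell$ with $\iota\le y_0$ and $y_\ell=o$. Position $i+p$ of the third gives $y_i\le y_{i+p}$ whenever $i+p\le\ell$. The fourth likewise gives $y_i\le y_{i+q}$. By induction, $\iota\le y_i$ for every $i\le\ell$ in $\langle p,q\rangle$. Since $\iota\not\le o$, it follows that $\ell\notin\langle p,q\rangle$.

Conversely, let $\ell\notin\langle p,q\rangle$. For $0\le i\le\ell$, put $y_i=\iota$ if $i\in\langle p,q\rangle$, and $y_i=o$ otherwise. With $T=\iota^p$ and $T'=\iota^q$, all four constraints hold. ∎

Following Robinson [15], we obtain squaring from the least common multiple of $n$ and $n+1$. To single out the *least* common multiple, we use the classical fact that the largest gap of $\langle n,n+1\rangle$, its Frobenius number, is $n(n+1)-2n-1$.

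**Lemma 17 (Multiplication).** *The relation $xy=w$ is definable.*

*Proof.* We claim that for $n\ge2$, the equation $z=n(n+1)$ holds if and only if there is an $\ell\in\mathbb N$ with
$$n\mid z,\qquad (n+1)\mid z,\qquad z=\ell+2n+1,\qquad \ell\notin\langle n,n+1\rangle.$$
The first three conditions say that $z=k\,n(n+1)$ for some $k\ge1$, and they determine $\ell$.

If $k\ge2$, then
$$\ell=n\cdot n+\big((k-1)n-1\big)(n+1),$$
so the last condition fails.

If $k=1$, then $\ell=n^2-n-1\ge1$. A representation $\ell=in+j(n+1)$ would give
$$(i+1)\,n+(j+1)(n+1)=n(n+1).$$
Then $n$ divides $j+1$, so the second summand is at least $n(n+1)$, while the first is positive. This is impossible, so the last condition holds. The claim follows.

By Lemmas 15 and 16, the relation $z=n(n+1)$ for $n\ge2$ is definable. Taking $n=x+2$ defines $s=x^2$ by $s+5x+6=z$. Finally, $xy=w$ is equivalent to $(x+y)^2=x^2+y^2+2w$. ∎

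**Theorem 18 (Typeability up to η is undecidable).** *The following properties of a closed FMC term $M$ with one location are equivalent, and are $\Sigma^0_1$-complete:*

1. *$M$ is typeable in the subtyped system;*
2. *some η-expansion of $M$ is simply typeable.*

*Property 1 remains undecidable if derivations are restricted to types of depth at most $d$, for any fixed $d\ge4$. It is also undecidable whether $\vdash_\le M:o$.*

*Proof.* The equivalence is Theorem 7. Property 1 is recursively enumerable, because $\le$ is decidable and derivations can be enumerated.

By the Davis–Putnam–Robinson–Matiyasevich theorem [12], solvability of a polynomial equation in natural numbers is $\Sigma^0_1$-complete. Move negative terms to the other side and name all intermediate values. The equation becomes a conjunction of conditions $x=1$, $x+y=z$ and $xy=w$. Lemmas 15 and 17 turn this conjunction into a constraint system $\mathcal C$. By Proposition 13, $M_{\mathcal C}$ is typeable exactly when the equation is solvable.

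In that case $\mathcal C$ has a solution over $\{o,\iota\}$, so types of depth at most $4$ suffice. For the final statement, $\mathsf{all}(M_{\mathcal C})$ has type $o$ exactly when $M_{\mathcal C}$ is typeable. ∎

**Corollary 19 (No bound on expansions).** *Among the terms that have a simply typeable η-expansion, the size of the smallest such expansion is not bounded by any computable function of the size of the term.*

*Proof.* Such a bound would leave finitely many candidates, up to renaming of bound variables and new locations. Each could be checked by Theorem 14, contradicting Theorem 18. ∎

## 7 Comparison with Other Type Systems

In the simply typed λ-calculus, η-reduction preserves types, so expansion makes no new term typeable. Structural subtyping over a finite poset of base types raises the cost but keeps decidability: satisfiability of its constraints is in PSPACE [5] and can be PSPACE-hard [17]. Hoang and Mitchell [8] transfer lower bounds from subtyping constraints to typeability, and Proposition 13 plays that role here. Unlike their setting, it has to control sequences of unknown length, and it uses no typed constants.

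The familiar undecidability results for inference rest on quantifiers, as for System F [19] and Mitchell's subtyping [18], or on intersections, as for the systems of [7]. The subtyped FMC has neither. Since the depth of types can be bounded, the only unbounded quantity in Theorem 18 is the length of a stack segment.

Stoddart and Knaggs [16] infer types for Forth-like languages by composing stack effects. In the FMC a λ-bound variable can itself be run, so the effects being composed are unknown, which is what produces word equations. The equality constraints of Section 4 are a form of unification with sequence variables, whose decidability is known [1, 9].

Büchi and Senger [3] reduce Hilbert's tenth problem to word equations with predicates that count letters. Section 6 has no such predicates available, and uses only a letterwise order on two letters.

## 8 Conclusion

Simple typeability is decidable for the FMC, and thereby for the effectful programs encoded in it. Closing the system under η-expansion destroys decidability, although it preserves the termination guarantee and introduces no new types. An implementation with the subtyping rule (1) must therefore require annotations or accept incomplete inference.

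The results leave the exact complexity of simple typeability undetermined. It lies between NP and PSPACE, and by Theorem 14 an NP upper bound would put word equations in NP, which is a long-standing open problem. The reduction in Section 5 also uses sequencing, so it does not decide whether typeability up to η is undecidable for pure λ-terms.

## A Proofs for Section 2: The Functional Machine Calculus

*Proof of Lemma 4.* We show that if $\sqsubseteq$ is a partial order on types of depth below $d$, then $\preceq$ is a partial order on types of depth at most $d$. This covers the simple system directly, and the subtyped system by induction on $d$.

- **Reflexivity.** Take $S=T=\varepsilon$ in (1).
- **Antisymmetry.** If $\tau\preceq\tau'\preceq\tau$, their inputs have equal length, so both frames are empty. The inputs are then related in both directions, and so are the outputs.
- **Transitivity.** Two consecutive instances of (1) can be written
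$$(U\Rightarrow V)\ \preceq\ (SU'\Rightarrow TV')\ \preceq\ (S_0S'U''\Rightarrow T_0T'V''),$$
where $S_0\sqsubseteq T_0$, $\ S'\sqsubseteq S\sqsubseteq T\sqsubseteq T'$, $\ U''\sqsubseteq U'\sqsubseteq U$ and $V\sqsubseteq V'\sqsubseteq V''$. Then (1) relates the outer types, with frames $S_0S'$ and $T_0T'$.

The inclusion of $\sqsubseteq$ in $\preceq$ is reflexivity in the simple system, and holds by definition in the subtyped one. Balance is preserved because $|S|=|T|$. ∎

*Proof of Lemma 5.* Each right-hand side implies its left-hand side by the typing rules. For item 2, use $o\preceq(U\Rightarrow V)$.

Conversely, a derivation ends with the rule for the outermost constructor, followed by subsumptions. That rule establishes the right-hand side. It remains to show that each right-hand side survives a step from $U\Rightarrow V$ to $SU'\Rightarrow TV'$ as in (1).

- **Variable.** This is transitivity of $\preceq$.
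- **Unit.** From $U\sqsubseteq V$ we get $SU'\sqsubseteq TV'$.
- **Sequence.** If $M:U\Rightarrow W$ and $N:W\Rightarrow V$, subsumption gives $M:SU'\Rightarrow TW$ and $N:TW\Rightarrow TV'$.
- **Push.** If $M:U\,a(\sigma)\Rightarrow V$, subsumption gives $M:SU'a(\sigma)\Rightarrow TV'$.
- **Pop.** Let $U=U_0\,a(\sigma)$ and $\Gamma,x:\sigma\vdash M:U_0\Rightarrow V$. Then $U'=U_0'\,a(\sigma')$ with $U_0'\sqsubseteq U_0$ and $\sigma'\sqsubseteq\sigma$. Inserting a subsumption at each axiom for $x$ gives $\Gamma,x:\sigma'\vdash M:U_0\Rightarrow V$. One more subsumption gives the type $SU_0'\Rightarrow TV'$. ∎

## B Proofs for Section 3: Subtyping and η-Expansion

*Proof of Proposition 6.* Define sets $R(\tau)$ of closed terms by recursion on depth. Let $R(U)$ contain the memories of length $|U|$ whose entries lie in the sets for the corresponding letters. Let $R(U\Rightarrow V)$ contain the closed terms that run successfully from every memory in $R(U)$ to a memory in $R(V)$.

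A successful run is unchanged by placing further items beneath the stacks, and it leaves those items in place. By induction on depth, (1) therefore gives $R(\tau)\subseteq R(\tau')$ whenever $\tau\le\tau'$.

Now use induction on a derivation of $\Gamma\vdash_\le M:\tau$ to show that substituting a member of $R(\Gamma(x))$ for each $x$ turns $M$ into a member of $R(\tau)$. The variable and unit cases are immediate. A push or a pop takes one machine step to an instance of its premise, a sequence composes two runs, and subsumption is the inclusion just proved. The empty memory lies in $R(\varepsilon)$, which gives the statement. ∎
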